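# An elementary proof of the Favale–Naranjo–Pirola bound for plane curves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Favale, Naranjo and Pirola proved that a nonzero planar first-order deformation of a smooth plane curve of degree $d\ge5$ has rank at least $d-3$. They deduced the bound $q_f\le g-d+3$ for fibrations in such curves. We give a short proof that needs no theorem on Hilbert functions or syzygies. Starting from a deformation of smaller rank, we factor binary forms to find a singular point of the curve.

## 1. Introduction

We work over $\mathbb C$. Let $C\subset\mathbb P^2$ be a smooth curve with canonical bundle $K$. The *rank* of a class $\xi\in H^1(T_C)$ is the rank of the cup product
$$\cup\,\xi:H^0(K)\longrightarrow H^1(\mathcal O_C).$$
The class $\xi$ is *planar* if it comes from a first-order deformation of $C$ inside $\mathbb P^2$, that is, from $H^0(N_{C/\mathbb P^2})$. By the normal bundle sequence, this holds exactly when $\xi$ maps to zero in $H^1(T_{\mathbb P^2}|_C)$.

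We reprove the two main results of [FNP], which are Theorems 1.3 and 1.1 there.

**Theorem A.** *On a smooth plane curve of degree $d\ge5$, every nonzero planar class has rank at least $d-3$. The bound is attained on the Fermat curve.*

**Theorem B.** *Let $f:X\to B$ be a non-isotrivial fibration of a smooth projective surface over a smooth projective curve. Suppose that the general fibre is isomorphic to a smooth plane curve of degree $d\ge5$ and genus $g$. Then the relative irregularity $q_f=h^{1,0}(X)-g(B)$ satisfies*
$$q_f\le g-d+3.$$

For $d=5$ this gives $q_f\le4$, which is the modified Xiao conjecture $q_f\le g/2+1$ for plane quintics.

### Previous work

For arbitrary non-isotrivial fibrations of genus $g\ge2$, Xiao [X] proved $q_f\le(5g+1)/6$. Barja, González-Alonso and Naranjo [BGN] proved $q_f\le g-c_f$, where $c_f$ is the Clifford index of the general fibre. For plane curves $c_f=d-4$, so Theorem B improves the latter bound by one. González-Alonso, Stoppino and Torelli [GST] extended Theorem B to the flat unitary summand of the Hodge bundle. Both [GST] and the later paper [FP] quote Theorem A from [FNP].

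The proof in [FNP] uses Griffiths' description of the cup product, Macaulay's duality theorem, Green's theorem on base-point-free linear systems, and Green's hyperplane restriction theorem. It treats separately the cases where the kernel of $\cup\,\xi$ has no base points, a fixed curve, or isolated base points. The last case needs a further cohomological argument with syzygy sheaves.

A shorter deduction is possible by a method familiar from Noether–Lefschetz theory [G]. The theorems of Macaulay on growth and of Gotzmann on persistence force a small Hilbert function to decrease strictly once the ideal is base-point-free; see [Kl, §2]. One could also use the description of functionals of small catalecticant rank by finite schemes [BB], which again rests on Gotzmann's theorem. In both routes the difficulty is contained in the quoted theorems.

### What is new

The contribution is the proof. All the commutative algebra above is replaced by Lemma 1, which uses only linear algebra and the fact that a binary form has a linear factor. We use neither theorem of Green, neither theorem of Macaulay, and not Gotzmann's theorem. There is no analysis of base loci.

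The whole new argument is in §2. Sections 3 and 4 are the standard translations into geometry, written out for completeness.

The language of §2 is that of classical apolarity. Factoring an annihilating polynomial is the device behind the determinant-free proof that eigenvalues exist [A]. I do not know of an earlier use of it for this problem.

## 2. Lowering the rank

Let $S=\mathbb C[x,y,z]$, and let $S_e$ be the space of forms of degree $e$. For a linear functional $\lambda\in S_e^*$ and a form $a\in S_k$ with $k\le e$, define
$$a\lambda\in S_{e-k}^*,\qquad (a\lambda)(b)=\lambda(ab).$$
The products $ab$ span $S_e$, so
$$\lambda\neq0\quad\Longrightarrow\quad S_k\lambda\ne0\quad\text{for }0\le k\le e. \tag{1}$$

Fix an integer $n\ge2$. For $\lambda\in S_e^*$ with $e\ge n$, put
$$r(\lambda)=\dim S_n\lambda .$$
By (1), $r(\lambda)>0$ whenever $\lambda\ne0$. Call $\lambda$ a *point functional* if $\lambda(a)=c\,a(p)$ for some scalar $c\ne0$ and some $p\in\mathbb C^3\setminus\{0\}$.

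If $\lambda$ is a sum of a few point functionals, multiplying it by a linear form through one of the points deletes that summand. The following lemma achieves the same effect without assuming any such decomposition.

**Lemma 1.** *Let $e>n$, and let $\lambda\in S_e^*$ satisfy $0<r(\lambda)\le n$. Then either $\lambda$ is a point functional, or there is a linear form $\ell$ with*
$$0<r(\ell\lambda)<r(\lambda).$$

*Proof.* By (1), $S_1\lambda\neq0$. If $\dim S_1\lambda=1$, choose coordinates with $y\lambda=z\lambda=0$. Then $\lambda$ vanishes on every monomial except $x^e$, so it is a point functional.

Otherwise, choose coordinates such that $x\lambda$ and $y\lambda$ are linearly independent. Since $\dim\mathbb C[x,y]_n=n+1>r(\lambda)$, some nonzero form of degree $n$ in $x,y$ annihilates $\lambda$. Take a nonzero form in $x,y$ of least degree that annihilates $\lambda$, and factor it as $\ell h$ with $\ell\in\mathbb C[x,y]$ linear. Then $\ell\lambda\ne0$ by independence, and $h\lambda\neq0$ by minimality.

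By (1), there is a form $b$ of degree $n-\deg h$ with $bh\lambda\ne0$. Since $\ell h\lambda=0$, the element $bh\lambda$ lies in the kernel of the surjection
$$S_n\lambda\xrightarrow{\ \ell\ }S_n(\ell\lambda).$$
Hence $0<r(\ell\lambda)<r(\lambda)$. ∎

**Proposition 2.** *Let $P_1,P_2,P_3\in S_{n+2}$ have no common zero in $\mathbb P^2$. If $\lambda\in S_{2n}^*$ is nonzero and $P_i\lambda=0$ for all $i$, then $r(\lambda)\ge n$.*

*Proof.* Suppose that $r(\lambda)\le n-1$, and apply Lemma 1 repeatedly. After $k$ steps we have a functional
$$\mu=\ell_1\cdots\ell_k\lambda\in S_{2n-k}^*,\qquad 1\le r(\mu)\le n-1-k.$$
Thus $k\le n-2$ and $2n-k\ge n+2$, so the lemma applies to $\mu$ as well. Since $k$ is bounded, the process ends with a point functional $\mu(a)=c\,a(p)$.

Choose $b\in S_{n-2-k}$ with $b(p)\ne0$. For each $i$,
$$c\,b(p)P_i(p)=\mu(bP_i)=(P_i\lambda)(\ell_1\cdots\ell_k\,b)=0.$$
So $p$ is a common zero of the $P_i$, a contradiction. ∎

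## 3. Proof of Theorem A

Let $C=\{P=0\}$ be smooth of degree $d\ge5$, and put $n=d-3$. We derive the part of Griffiths' description [Gr] that we need directly from Serre duality.

Consider the following sections of $\Omega^1_{\mathbb P^2}(2)$:
$$\theta_x=y\,dz-z\,dy,\qquad\theta_y=z\,dx-x\,dz,\qquad\theta_z=x\,dy-y\,dx.$$
The adjunction isomorphism $\mathcal O_C(n)\cong K$ is multiplication by the usual nowhere vanishing section
$$\omega=\frac{\theta_x}{P_x}=\frac{\theta_y}{P_y}=\frac{\theta_z}{P_z}\in H^0(C,K(-n)). \tag{2}$$
Line bundles on $\mathbb P^2$ have no $H^1$. Hence $a\mapsto a\omega$ is an isomorphism $S_n\to H^0(K)$. Likewise, $a\mapsto a\omega^2$ is a surjection $S_{2n}\to H^0(K^2)$ whose kernel consists of the multiples of $P$.

Using the Serre pairing between $H^1(T_C)$ and $H^0(K^2)$, define
$$\lambda_\xi(a)=\langle\xi,a\omega^2\rangle,\qquad a\in S_{2n}.$$
The map $\xi\mapsto\lambda_\xi$ identifies $H^1(T_C)$ with the functionals on $S_{2n}$ that vanish on the multiples of $P$.

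**Lemma 3.**

*(i) The rank of $\xi$ equals $r(\lambda_\xi)$.*

*(ii) The class $\xi$ is planar if and only if $P_x\lambda_\xi=P_y\lambda_\xi=P_z\lambda_\xi=0$.*

*Proof.* (i) For $a,b\in S_n$ we have $\langle\xi\cup a\omega,\,b\omega\rangle=\lambda_\xi(ab)$. Under Serre duality $H^1(\mathcal O_C)\cong S_n^*$, the cup product is therefore the map $a\mapsto a\lambda_\xi$.

(ii) The map $H^1(T_C)\to H^1(T_{\mathbb P^2}|_C)$ is Serre dual to the restriction map
$$\rho:H^0(\Omega^1_{\mathbb P^2}|_C\otimes K)\longrightarrow H^0(K^2).$$
So $\xi$ is planar exactly when it annihilates the image of $\rho$. By (2),
$$\rho(b\,\theta_v\otimes\omega)=bP_v\,\omega^2\qquad\text{for } b\in S_{n-2},\ v\in\{x,y,z\}.$$
This proves "only if", which is all that the lower bound needs.

For the converse, we check that the sections $b\,\theta_v$ span $H^0(\Omega^1_{\mathbb P^2}(n)|_C)$. The Euler sequence gives $H^1(\Omega^1_{\mathbb P^2}(-3))=0$, so every section lifts to $H^0(\Omega^1_{\mathbb P^2}(n))$. The lift has the form $a_1dx+a_2dy+a_3dz$, with $a_i\in S_{n-1}$ and $a_1x+a_2y+a_3z=0$. The relations among $x,y,z$ are generated by the three Koszul relations, and these correspond to the $\theta_v$. ∎

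**The lower bound.** Let $\xi\ne0$ be planar. The partial derivatives of $P$ have degree $d-1=n+2$. They have no common zero because $C$ is smooth, and they annihilate the nonzero functional $\lambda_\xi$ by Lemma 3. Proposition 2 gives
$$\operatorname{rank}\xi=r(\lambda_\xi)\ge n=d-3.$$

**Sharpness.** We use the example of [FNP] in dual form. Let $P=x^d+y^d+z^d$, and let $\lambda\in S_{2d-6}^*$ extract the coefficient of the monomial $M=x^{d-2}y^{d-4}$. This functional is annihilated by $x^{d-1},y^{d-1},z^{d-1}$, so it also vanishes on the multiples of $P$. By Lemma 3, $\lambda=\lambda_\xi$ for a nonzero planar class $\xi$.

For a monomial $m$ of degree $d-3$, the functional $m\lambda$ extracts the coefficient of $M/m$ if $m$ divides $M$, and is zero otherwise. Thus $r(\lambda)$ is the number of monomials of degree $d-3$ dividing $M$. These are $x^{d-3-j}y^j$ for $0\le j\le d-4$, so $\operatorname{rank}\xi=d-3$. ∎

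## 4. Proof of Theorem B

We first embed nearby fibres in the plane simultaneously. Let $B^0\subset B$ be a dense Zariski open set over which the fibres are smooth and isomorphic to plane curves of degree $d$. Consider the triples $(t,D,\varphi)$, where $t\in B^0$, $D\subset\mathbb P^2$ is a smooth curve of degree $d$, and $\varphi:f^{-1}(t)\to D$ is an isomorphism.

These triples form a scheme of finite type, since the isomorphisms between two families of smooth projective curves of genus at least $2$ are parametrized by a scheme finite over the base [DM, Theorem 1.11]. This scheme maps onto $B^0$. By generic smoothness, applied to a reduced component dominating $B^0$, it has a holomorphic section over some disc $\Delta\subset B^0$. We obtain a holomorphic map
$$\Phi:f^{-1}(\Delta)\longrightarrow\mathbb P^2$$
that embeds each fibre as a curve of degree $d$.

Since $f$ is not isotrivial, its moduli map is nonconstant on $\Delta$. So some fibre $C$ over $\Delta$ has a nonzero Kodaira–Spencer class $\xi$. This class is the coboundary of $1\in H^0(\mathcal O_C)$ in the sequence
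$$0\to T_C\to T_X|_C\to\mathcal O_C\to0,$$
so it maps to zero in $H^1(T_X|_C)$. The inclusion $T_C\to T_{\mathbb P^2}|_C$ factors through $T_X|_C$ by means of $d\Phi$. Hence $\xi$ is planar.

The dual sequence
$$0\to\mathcal O_C\to\Omega^1_X|_C\to K\to0$$
has coboundary $\cup\,\xi$, up to sign. Therefore the image of the restriction map $H^0(\Omega^1_X)\to H^0(K)$ lies in $\ker(\cup\,\xi)$. It is classical that the kernel of this restriction map is $f^*H^0(\Omega^1_B)$; see [BGN, §2.2]. Its image thus has dimension $q_f$, and Theorem A gives
$$q_f\le g-\operatorname{rank}\xi\le g-d+3.\qquad∎$$

**Remark.** Non-isotriviality is the standing hypothesis in the introduction of [FNP]. The bound also holds for isotrivial fibrations that are not birational to a product fibration. These satisfy $q_f\le(g+1)/2$ by Serrano's work [S] (see [BGN, §1]), and
$$g-d+3-\frac{g+1}2=\frac{(d-3)(d-4)}4>0.$$
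Products must be excluded, since they have $q_f=g$.
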